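# A short proof of the survival asymptotics for random walk in random environment among soft obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gantert, Popov and Vachkovskaia bounded the annealed and quenched survival probabilities of a random walk in random environment among soft obstacles in every dimension, and found the exact exponents in dimension one. We give a short, self-contained proof of all four theorems. The annealed upper bounds come from one pigeonhole inequality, and the quenched results come from one transfer lemma. The one-dimensional exponents come from the gambler's ruin formula and optional stopping. As a by-product, we sharpen the one-dimensional annealed estimate $n^{-\kappa+o(1)}$ to the exact order $n^{-\kappa}\ln n$.

## 1. Introduction

### The model

The environment $\sigma_x=(\omega_x,\theta_x)$, $x\in\mathbb Z^d$, is i.i.d., with law $\mathbf P$ and expectation $\mathbf E$. Here $\omega_x$ is a probability distribution on $\{y\in\mathbb Z^d:\|y\|_1\le m\}$, and $\theta_x\in\{0,1\}$. A site $x$ is an *obstacle* if $\theta_x=1$ and *free* otherwise. Let $p=\mathbf P[\theta_0=1]\in(0,1)$, and write $\Delta_x=\sum_y y\,\omega_x(y)$ for the drift. As in [GPV], we assume:

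- **(E)** There is $\varepsilon>0$ such that $\omega_x(\pm e_i)\ge\varepsilon$ for all $x$ and $i$.
- **(N)** $\mathbf P[\theta_0=0,\ \Delta_0\cdot v>0]>0$ for every $v\in\mathbb R^d\setminus\{0\}$.

Fix $r\in(0,1)$. Under the quenched law $P^x$, the walk $\xi$ starts at $x$ and jumps from $z$ to $z+y$ with probability $\omega_z(y)$. At each time $n\ge1$ at which it is on an obstacle, it is killed with probability $r$, independently. Let $\tau$ be the first killing time. We regard $\xi$ as defined also after $\tau$. For real $t\ge0$, the quenched and annealed survival probabilities are
$$S_t(x)=P^x[\tau>t],\qquad a(t)=\mathbf E\,S_t(0).$$

By the *nearest-neighbour case* we mean $d=1$ and $\omega_x(1)+\omega_x(-1)=1$. In this case put $\rho_x=\omega_x(-1)/\omega_x(1)\in[\varepsilon,1/\varepsilon]$, and define $\kappa_\pm>0$ and $\kappa$ by
$$\mathbf E\big[(1-\theta_0)\rho_0^{\kappa_+}\big]=1=\mathbf E\big[(1-\theta_0)\rho_0^{-\kappa_-}\big],\qquad \kappa=\kappa_++\kappa_-.$$
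These numbers exist and are unique: the convex function $s\mapsto\mathbf E[(1-\theta_0)\rho_0^s]$ equals $1-p$ at $0$ and, by (N), tends to infinity as $s\to\pm\infty$. If $\omega_0$ and $\theta_0$ are independent, $\kappa_+$ and $\kappa_-$ are the exponents $\kappa_r(p)$ and $\kappa_\ell(p)$ of [GPV].

Throughout, $|\cdot|$ is the Euclidean norm, and $c,C$ are positive deterministic constants that may change from one occurrence to the next.

**Theorem 1** (Theorems 1.1–1.4 of [GPV]). *In every dimension $d\ge1$:*

**(i)** *For all $n\ge2$, $\ e^{-C\ln^d n}\le a(n)\le e^{-c\ln^d n}$.*

**(ii)** *There are $K_1,\dots,K_4>0$, with $K_2,K_4<1$ if $d=1$, such that almost surely, for all large $n$,*
$$\exp\big(-K_3\,n\,e^{-K_4\ln^{1/d}n}\big)\le S_n(0)\le\exp\big(-K_1\,n\,e^{-K_2\ln^{1/d}n}\big).$$

*In the nearest-neighbour case:*

**(iii)** $\displaystyle\lim_{n\to\infty}\frac{\ln a(n)}{\ln n}=-\kappa$.

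**(iv)** $\displaystyle\lim_{n\to\infty}\frac{\ln(-\ln S_n(0))}{\ln n}=\frac{\kappa}{1+\kappa}$ *almost surely.*

### Previous proofs

In [GPV], the upper bounds in (i) and (ii) are proved by two short arguments for $d\ge2$ and a separate, longer one for $d=1$. The lower bounds use an escape estimate of Comets and Popov [CP], supplemented in the quenched case by an estimate uniform in the starting point.

Parts (iii) and (iv) are proved there for independent $\omega$ and $\theta$, through valleys of the potential. That proof uses Cramér's theorem, a cyclic-shift argument, a min–max problem over valley shapes, and two confinement estimates of Fribergh, Gantert and Popov [FGP, Propositions 4.1 and 4.3]. Part (iv) then needs its own argument along geometric time scales.

Junk [J] adapted the same scheme to a variant in which killing occurs when the walk stays in place and may be correlated with the drift. He obtained the analogue of (iii), again with precision $n^{o(1)}$. I know of no other proof of Theorem 1.

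### What is new

We work with the probability of failing to return alive,
$$q_x=P^x[\tau\le T_x],\qquad T_x=\inf\{n\ge1:\xi_n=x\}.$$
The proof, in Sections 2–4, makes four simplifications.

1. A surviving walk either visits many sites or returns often to one site. This reduces both annealed upper bounds to the law of $q_0$, with no special treatment of $d=1$ in (i).
2. One lemma converts annealed estimates into quenched ones. Parts (ii) and (iv) follow by substitution.
3. One test-function inequality replaces the escape estimates.
4. In the nearest-neighbour case, $1/q_0$ is controlled by the minimum of two independent variables with tail exponents $\kappa_+$ and $\kappa_-$. This replaces the whole valley analysis and explains why the exponents add.

No result of the cited papers is used, and $\omega_x$ and $\theta_x$ may be dependent throughout. The method also gives the following sharpening of (iii), which appears to be new. Its proof, in Section 5, is not needed for Theorem 1.

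**Theorem 2.** *In the nearest-neighbour case, for all $n\ge2$,*
$$c\,n^{-\kappa}\ln n\le a(n)\le C\,n^{-\kappa}\ln n.$$

We do not treat the further results of [GPV] on mixed laws and branching walks.

Several ingredients are borrowed. The link between annealed survival and the range of the walk is classical [DV]. Balls with inward drift are the standard traps for nestling walks [S]. The function $e^{\lambda|x|}$, the use of (E) to reach a nearby obstacle, and the strategy of walking straight to a trap appear in [CP, GPV]. Deriving quenched bounds from averaged information is in the spirit of Fukushima [F]. The tail bound (7) below is an elementary instance of the power laws of Kesten [K], proved here with the Cramér–Lundberg martingale.

## 2. Two general lemmas

Let $N$ be the number of distinct sites among $\xi_j$, $0\le j<\tau$. If $N\le k$, all these sites lie within distance $m(k-1)$ of the starting point.

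**Lemma 1** (pigeonhole). *For all integers $n,k\ge1$,*
$$\mathbf E\,P^0[N>k]\le(1-pr)^k,\tag{1}$$
$$a(n)\le(1-pr)^k+(2mk)^d\,\mathbf E\,e^{-\lfloor n/k\rfloor q_0}.\tag{2}$$

*Proof.* Reveal $\sigma_x$ when the walk first visits $x$. On entering a new site, the walk is killed at once with conditional probability $pr$, whatever the past. On $\{N>k\}$ it survives the first $k$ such entries. This proves (1).

If $\tau>n$ and $N\le k$, some site occurs more than $n/k$ times among $\xi_0,\dots,\xi_n$. The walk therefore returns to that site alive at least $\lfloor n/k\rfloor$ times. For a given site $x$, the strong Markov property bounds the quenched probability of this by $(1-q_x)^{\lfloor n/k\rfloor}$. There are at most $(2mk)^d$ possible sites, and each $q_x$ has the law of $q_0$. This proves (2). ∎

For $t\ge1$, call $x$ a *$t$-trap* if
$$S_n(x)\ge\tfrac12e^{-n/t}\quad\text{for all integers }n\ge0.$$
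Let $b(t)$ be the supremum of the probabilities of events that depend only on $(\sigma_x:|x|\le\ln^2t)$ and force $0$ to be a $t$-trap. Clearly
$$a(t)\ge b(t)/(2e).\tag{3}$$

The next lemma balances the cost $R$ of travelling a distance $R$ against the cost $n/t$ of waiting in a $t$-trap.

**Lemma 2** (transfer). *Let $t(\cdot)$ be an increasing bijection of $[1,\infty)$ with $\ln t(R)=O(\ln R)$ as $R\to\infty$. Define $R_n$ by $R_n\,t(R_n)=n$, and let $\eta>0$.*

**(a)** *If $a(t(R))\le R^{-d-\eta}$ for large $R$, then almost surely $S_n(0)\le e^{-cR_n}$ for large $n$.*

**(b)** *If $b(t(R))\ge R^{-d+\eta}$ for large $R$, then almost surely $S_n(0)\ge e^{-CR_n}$ for large $n$.*

*Proof.* (a) The sum $\sum_{x\ne0}S_{t(|x|)}(x)$ has finite mean, so almost surely only finitely many of its terms exceed $1/e$. Also, $S_s(x)\downarrow0$ almost surely as $s\to\infty$ for each $x$, since $a(s)\to0$. Hence almost surely, for large $R$,
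$$S_{t(R)}(x)\le1/e\quad\text{for all }|x|\le R.$$
Take $R=R_n$ and apply the Markov property at the multiples of $\lfloor t(R)\rfloor$. The probability of surviving to time $n$ without leaving $\{|x|\le R\}$ is at most $e^{-\lfloor R\rfloor}$. Therefore
$$S_n(0)\le e^{-\lfloor R\rfloor}+P^0\big[N>\lfloor R/m\rfloor\big].$$
By (1), Markov's inequality and Borel–Cantelli, almost surely $P^0[N>k]\le(1-pr)^{k/2}$ for large $k$. This proves (a).

(b) The ball $\{|x|\le R\}$ contains $R^{d-o(1)}$ sites at mutual distances greater than $2\ln^2t(R)$. By independence, the probability that none of them is a $t(R)$-trap is at most $\exp(-R^{\eta-o(1)})$. This is summable over integers $R$.

So almost surely, for large $n$, there is a $t(R)$-trap within distance $R=\lceil R_n\rceil$ of $0$. Following a shortest nearest-neighbour path to it gives
$$S_n(0)\ge\big(\varepsilon(1-r)\big)^{dR}\cdot\tfrac12e^{-n/t(R)}\ge e^{-CR_n}.\qquad∎$$

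It remains to bound $a$ from above and $b$ from below.

## 3. Every dimension: proof of (i) and (ii)

### Upper bound on $a$

Suppose there is an obstacle $z$ with $1\le\|z\|_1\le\ln n/(2\ln(1/\varepsilon))$. By (E), the walk can follow a shortest path to $z$ and be killed there, so $q_0\ge r/\sqrt n$. For large $n$ there are at least $c\ln^dn$ candidates for $z$. Thus, with $k=\lceil\ln^dn\rceil$, we have $\mathbf P[q_0<r/\sqrt n]\le e^{-ck}$. Now (2) gives, for large $n$,
$$a(n)\le e^{-ck}+Ck^d\big(e^{-ck}+e^{-c\sqrt n/k}\big)\le e^{-c\ln^dn}.\tag{4}$$

### Lower bound on $b$

There is $\delta\in(0,1)$ such that
$$\mathbf P\big[\theta_0=0,\ \Delta_0\cdot v\ge\delta|v|\big]\ge\delta\quad\text{for all }v\in\mathbb R^d.$$
Indeed, by (N) and $|\Delta_0|\le m$, each unit vector has a neighbourhood on which some $\delta$ works, and the unit sphere is compact.

Put $\lambda=\delta/(2m^2)$, $f(x)=e^{\lambda|x|}$ and $B=\{x\in\mathbb Z^d:f(x)<6t\}$. For large $t$, the ball $B$ has radius at most $C\ln t\le\ln^2t$. The event
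$$\theta_x=0\ \text{ and }\ \Delta_x\cdot x\le-\delta|x|\quad\text{for all }x\in B$$
has probability at least $\delta^{\#B}\ge e^{-C\ln^dt}$. We show that it forces $0$ to be a $t$-trap.

We first claim that on this event
$$E^xf(\xi_1)\le\max\{f(x),e\}\quad\text{for }x\in B.$$
If $|x|<m^2/\delta$, this holds because $\lambda|\xi_1|\le1$. Otherwise, let $D=|\xi_1|-|x|$, so that $|D|\le m$. The inequality
$$|x+y|-|x|\le\frac{2x\cdot y+|y|^2}{2|x|}$$
gives $E^xD\le-\delta/2$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we get $E^xe^{\lambda D}\le1-\lambda\delta/2+\lambda^2m^2=1$. The claim follows.

Now let $g=\max\{1-f/(6t),0\}$. This function vanishes outside $B$, and hence at every obstacle. For $x\in B$, the claim gives
$$E^x[g(\xi_1);\,\tau>1]=E^xg(\xi_1)\ge\min\Big\{g(x),\,1-\frac e{6t}\Big\}\ge\Big(1-\frac1{2t}\Big)g(x).$$
The resulting inequality is trivial for $x\notin B$, so it can be iterated:
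$$S_n(0)\ge E^0[g(\xi_n);\,\tau>n]\ge\Big(1-\frac1{2t}\Big)^ng(0)\ge\tfrac12e^{-n/t}.$$
Hence, for large $t$,
$$b(t)\ge e^{-C\ln^dt}.\tag{5}$$

### Conclusion

Inequalities (3)–(5) give (i) for large $n$. Since $0<a(n)<1$ for every $n\ge1$, adjusting the constants gives (i) for all $n\ge2$.

For (ii), take $t(R)=\exp(A\ln^{1/d}R)$ with $A>0$. By (4) and (5), for large $R$,
$$a(t(R))\le R^{-cA^d},\qquad b(t(R))\ge R^{-CA^d}.$$
So Lemma 2(a) applies when $A$ is large, and Lemma 2(b) applies when $A$ is small. If $d\ge2$, then $\ln R_n\sim\ln n$, so $R_n=n\exp(-(A+o(1))\ln^{1/d}n)$. If $d=1$, then $R_n=n\exp(-\frac{A}{1+A}\ln n)$, and $\frac A{1+A}<1$. This proves (ii). ∎

## 4. The nearest-neighbour case: proof of (iii) and (iv)

### Gambler's ruin

Define
$$W_x^\pm=\sum_{j\ge0}\ \prod_{i=1}^j(1-\theta_{x\pm i})\,\rho_{x\pm i}^{\pm1},\qquad W_x=\min\{W_x^+,W_x^-\}.$$
The variables $W_x^+$ and $W_x^-$ are independent, since they depend on the sites strictly to the right and strictly to the left of $x$. Write $\Pi_j$ for the $j$-th term of $W_0^+$, so that $\Pi_0=1$. Let $z\ge1$ be the first obstacle to the right of $0$.

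The function $h(x)=\sum_{j=0}^{x-1}\rho_1\cdots\rho_j$ is harmonic for the walk at every $x\ge1$. It satisfies $h(0)=0$, $h(1)=1$ and $h(z)=W_0^+$. So the walk started at $1$ reaches $z$ before $0$ with probability $1/W_0^+$.

By translation and reflection, the walk started at $x$ hits an obstacle before time $T_x$, other than $x$ itself, with probability $\omega_x(1)/W_x^++\omega_x(-1)/W_x^-$. Consequently,
$$q_x\ge\frac{r\varepsilon}{W_x}\ \text{ always},\qquad q_x\le\frac1{W_x}\ \text{ if }\theta_x=0.\tag{6}$$

### The tails of $W^\pm$

We claim that
$$\mathbf P[W_0^\pm>t]\le Ct^{-\kappa_\pm}\quad\text{for all }t>0.\tag{7}$$
By reflection it suffices to consider $W_0^+$.

By the definition of $\kappa_+$, the sequence $\Pi_j^{\kappa_+}$ is a martingale with mean one. It vanishes for $j\ge z$. Let $\nu(u)=\inf\{j\ge0:\Pi_j\ge u\}$. For $u\ge1$ we have $\Pi_{j\wedge\nu(u)}\le u/\varepsilon$, so optional stopping gives $\mathbf E[\Pi_{\nu(u)}^{\kappa_+};\,\nu(u)<\infty]=1$. Therefore
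$$(\varepsilon/u)^{\kappa_+}\le\mathbf P[\nu(u)<\infty]\le u^{-\kappa_+}.\tag{8}$$
The upper bound holds trivially for $0<u<1$ as well.

Suppose that $W_0^+=\sum_{i=1}^z\Pi_{z-i}>t$. Since $\sum_i1/(2i^2)<1$, there is an $i$ with $\Pi_{z-i}\ge t/(2i^2)$. Then the stopping time $\nu(t/(2i^2))$ is finite, and the $i-1$ sites following it are free. Thus
$$\mathbf P[W_0^+>t]\le\sum_{i\ge1}(2i^2/t)^{\kappa_+}(1-p)^{i-1}=Ct^{-\kappa_+},$$
which is (7).

### Upper bound on $a$

By (6), (7) and independence, $\mathbf P[q_0<s]\le Cs^\kappa$ for all $s>0$. Hence, for $\ell>0$,
$$\mathbf E\,e^{-\ell q_0}=\int_0^\infty e^{-s}\,\mathbf P[q_0<s/\ell]\,ds\le C\ell^{-\kappa}.$$
Apply (2) with $k=\lceil\kappa\ln n/(pr)\rceil$. For large $n$ we obtain
$$a(n)\le Cn^{-\kappa}(\ln n)^{1+\kappa}.\tag{9}$$

### Lower bound on $b$

If $\ln^2t<\nu(2t)<\infty$, then the sites $1,\dots,\lceil\ln^2t\rceil$ are free. So (8) gives, for large $t$,
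$$\mathbf P[\nu(2t)\le\ln^2t]\ge\Big(\frac{\varepsilon}{2t}\Big)^{\kappa_+}-(1-p)^{\ln^2t}\ge ct^{-\kappa_+}.$$
Intersect this event with its counterpart for $W_0^-$ and with $\{\theta_0=0\}$. The intersection has probability at least $ct^{-\kappa}$ and depends only on the sites $|x|\le\ln^2t$. On it $W_0\ge2t$, so $q_0\le1/(2t)$ by (6).

A walk that returns alive $n$ times survives to time $n$. On this event, therefore, $S_n(0)\ge(1-q_0)^n\ge e^{-n/t}$ for all $n$. We have shown that, for large $t$,
$$b(t)\ge ct^{-\kappa}\qquad\text{and}\qquad\mathbf P[q_0<1/t]\ge ct^{-\kappa}.\tag{10}$$

### Conclusion

By (3), (9) and (10), both $a(t)$ and $b(t)$ equal $t^{-\kappa+o(1)}$. This proves (iii).

Take $t(R)=R^{1/s}$ in Lemma 2, so that $R_n=n^{s/(1+s)}$. Part (a) applies for $0<s<\kappa$, and part (b) applies for $s>\kappa$. Letting $s\to\kappa$ through rational values proves (iv). The proof of Theorem 1 is complete. ∎

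## 5. The exact annealed order: proof of Theorem 2

The factor $\ln n$ counts the possible positions of the trap. To obtain it we need a two-point estimate. Put $G_x=1/q_x$. For $x\le y$ and $t>0$,
$$\mathbf P[G_x>t,\ G_y>t]\le C(1-p)^{y-x}\,t^{-\kappa}+C(y-x)\,t^{-2\kappa}.\tag{11}$$

Indeed, by (6), on this event all four variables $W_x^\pm,W_y^\pm$ exceed $r\varepsilon t$. The event that the open interval $(x,y)$ contains no obstacle is independent of the pair $W_x^-,W_y^+$. By (7), this case contributes the first term.

Suppose instead that a given site $w\in(x,y)$ is an obstacle. Then $W_x^+$ and $W_y^-$ equal their partial sums involving only the sites of $(x,w)$ and $(w,y)$, respectively. These two partial sums, together with $W_x^-$ and $W_y^+$, are four independent variables that satisfy the corresponding bounds (7). So each $w$ contributes at most $Ct^{-2\kappa}$. This proves (11).

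It suffices to prove Theorem 2 for large $n$.

### Upper bound

Let $k=\lceil\kappa\ln n/(pr)\rceil$, $I=\{-k,\dots,k\}$ and $H=\sum_{x\in I}G_x$.

If $H>t$, then for some $i\le2k+1$ the $i$-th largest of these $G_x$ exceeds $t/(2i^2)$. So there are $x\le y$ in $I$ with $y-x\ge i-1$ and $G_x,G_y>t/(2i^2)$. Summing (11) over $i$, $x$ and $y$ gives, for all $t>0$,
$$\mathbf P[H>t]\le Ck\,t^{-\kappa}+Ck^{4+4\kappa}\,t^{-2\kappa}.\tag{12}$$

From any starting point, the expected number of visits to $x$ before $\tau$ is at most $G_x$. So the expected time spent alive in $I$ is at most $H$. By Markov's inequality, the walk stays alive and in $I$ at all times $0,\dots,\lfloor eH\rfloor$ with probability at most $1/e$. By the Markov property, it does so up to time $n$ with probability at most $e^{1-n/(eH)}$.

A walk from $0$ that leaves $I$ alive has $N>k$. Hence (1) and (12) give
$$a(n)\le(1-pr)^k+e\int_0^\infty e^{-s}\,\mathbf P\Big[H>\frac n{es}\Big]\,ds\le Cn^{-\kappa}\ln n.$$

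### Lower bound

Now let $k=\lfloor\ln(n/2)/\ln(1/\varepsilon)\rfloor$ and $X=\#\{1\le x\le k:G_x>n\}$. By (10) and (11),
$$\mathbf EX\ge ckn^{-\kappa},\qquad\mathbf EX^2\le Ckn^{-\kappa}+Ck^3n^{-2\kappa}\le Ckn^{-\kappa}.$$
By Cauchy–Schwarz, $\mathbf P[X>0]\ge(\mathbf EX)^2/\mathbf EX^2\ge cn^{-\kappa}\ln n$.

Suppose that $1\le x\le k$ and $q_x<1/n$. The walk started at $x$ goes straight to $0$ with probability at least $\varepsilon^x$. If it is still alive on arrival, it fails to get back to $x$ alive with probability $P^0[\tau\le T_x]$. Thus $q_x\ge\varepsilon^xP^0[\tau\le T_x]$, which gives $P^0[\tau\le T_x]\le\varepsilon^{-k}/n\le\frac12$. Therefore
$$S_n(0)\ge P^0[T_x<\tau]\,(1-q_x)^n\ge\tfrac12(1-1/n)^n\ge\tfrac18.$$
It follows that $a(n)\ge\frac18\mathbf P[X>0]\ge cn^{-\kappa}\ln n$. ∎
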